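\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rl}{\operatorname{Re}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cC}{\mathcal C}

\begin{document}

\begin{center}
{\bf\Large Sharp rates for centroid persistence and root finding\\[3pt] in sublinear preferential attachment trees}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study preferential attachment trees whose attraction function $f$ is nondecreasing and sublinear. Jog and Loh proved that such trees have a terminal centroid, and Banerjee and Bhamidi proved that the centroid eventually stops moving. We determine how fast it stops. The probability that it still changes after step $n$ is $n^{-\beta+o(1)}$ for an explicit $\beta\in(0,1/2]$, and it is of exact order $n^{-1/2}$ when $f(i)=(i+1)^\alpha$. We also show that the smallest $1-\epsilon$ confidence set for the root, valid for trees of every size, has $\exp\big((c_f+o(1))\sqrt{\log(1/\epsilon)}\big)$ vertices, with an explicit constant $c_f$. Earlier bounds for nonconstant sublinear $f$ were polynomial in $1/\epsilon$, and the constant is new even for uniform attachment, where it equals $2$.
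\end{abstract}

\section{Introduction}

In a preferential attachment tree, each new vertex chooses its parent with probability proportional to a function $f$ of the parent's degree. Early vertices keep a lasting advantage, which raises two questions. Does the center of the tree settle down, and how quickly? How many vertices of the unlabeled tree must be listed in order to include the first one? When $f$ is constant or linear, subtree sizes evolve as P\'olya urns. When $f$ is sublinear, the growth of a subtree depends on its shape, and one works instead with a Crump-Mode-Jagers (CMJ) branching process \cite{Nerman,RTV}.

On the first question, Jog and Loh \cite{JL1} showed that the centroid of a uniform or linear attachment tree changes only finitely often. For sublinear $f$, the main theorem of their paper \cite{JL2} gives a \emph{terminal} centroid, that is, a vertex that eventually beats each fixed competitor. Banerjee and Bhamidi \cite{BB} strengthened this to persistence for a class of functions containing the sublinear ones. Their theorem gives no rate, and they left the moments and tail asymptotics of the stabilization time as an open problem \cite[Section 3.2]{BB}. Persistence of other centrality measures under uniform attachment is studied in \cite{CDL}.

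On the second question, Bubeck, Devroye, and Lugosi \cite{BDL} constructed confidence sets for the root whose size depends only on the error probability $\epsilon$. For linear attachment, the optimal size is $\epsilon^{-1+o(1)}$ \cite{BDL,CCLLR}. For uniform attachment, it is optimal to rank vertices by the rumor centrality of Shah and Zaman \cite{SZ}; see Crane and Xu \cite{CX}. Addario-Berry et al.\ \cite{AFKLT} showed that the resulting size is $\exp(\Theta(\sqrt{\log(1/\epsilon)}))$, matching a lower bound of \cite{BDL} up to the constant in the exponent. For $f(i)=(i+1)^\alpha$, Jog and Loh \cite{JL2} proved that some finite size suffices. Banerjee and Bhamidi \cite[Corollary 3.3]{BB} then showed that, for sublinear $f$, the ranking used in \cite{JL2} needs between $c/\epsilon$ and $\epsilon^{-2-o(1)}$ vertices. The degree ranking is analyzed in \cite{BH}. We know of no earlier subpolynomial bound for a nonconstant sublinear $f$.

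We give sharp answers to both questions for every sublinear $f$. The answers are expressed through the Laplace transform $\rho$ of the birth intensity and the Malthusian parameter $\theta$, which solves $\rho(\theta)=1$. First, the last time $\Gamma$ at which the centroid changes satisfies
\[
\PP(\Gamma>n)=n^{-\beta+o(1)},\qquad \beta=\min\{1/2,\ 1-\gamma/\theta\},
\]
where $\gamma$ is the largest real part of another complex solution of $\rho(z)=1$ (Theorem~\ref{thm:persist}). For every concave function in the class of \cite{JL2}, the tail is of exact order $n^{-1/2}$. Second, the optimal confidence set has size
\[
\exp\Big((c_f+o(1))\sqrt{\log(1/\epsilon)}\Big),\qquad c_f=2\Big(\frac1{f(1)}\int_0^\theta\log\rho(s)\,ds\Big)^{1/2}
\]
(Theorem~\ref{thm:root}). In the model of \cite{JL2}, rumor centrality attains this size without any knowledge of $f$ in the ranking.

Several ideas come from earlier work. Restarting the CMJ process from a finite tree is the method of \cite{JL2,BB}. Our expansion of the population size is a variant, uniform in time, of expansions due to Iksanov, Kolesko, and Meiners \cite{IKM}, and the threshold $\theta/2$ is familiar from urn models \cite{Janson}. Bounding the score of the root and then counting the vertices with a smaller score is the strategy of \cite{BDL,AFKLT}. Hiding the root at the end of a long path is the idea behind the lower bound in \cite{BDL}.

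Section~\ref{sec:prelim} sets up the model and states the branching process estimates. Section~\ref{sec:persist} treats the centroid, Section~\ref{sec:root} treats the root, and Section~\ref{sec:disc} lists what remains open. The appendices contain the proofs of the supporting lemmas.

\medskip
\noindent\textbf{Notation:} The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $f$ and on parameters that have been fixed, but not on $n$, $\epsilon$, or other running variables. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\sigma_v$ for the birth time of a vertex $v$.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Sublinear attraction function]
A function $f:\{0,1,\dots\}\to(0,\infty)$ is \emph{sublinear} if it is nondecreasing and $f(i)\le C_0(i+1)^\alpha$ for some $C_0<\infty$ and $\alpha\in(0,1)$.
\end{definition}

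The class in \cite{JL2} is obtained by also requiring $C_0=1$, $f\ge1$, and $f\not\equiv1$. We fix a sublinear $f$ throughout.

\begin{definition}[Preferential attachment tree]
Fix $\iota\in\{0,1\}$. Each vertex has a \emph{level}. The tree $T_2$ consists of the root $v_1$, at level $\iota$, and its child $v_2$, at level $0$. To form $T_{n+1}$, choose a vertex of $T_n$ with probability proportional to $f$ of its level, raise its level by one, and give it a child $v_{n+1}$ at level $0$.
\end{definition}

For $\iota=1$ the level is the out-degree, as in \cite{JL2}. For $\iota=0$ it is the degree minus one, which gives the model of \cite{BDL,BB}. We treat both conventions together.

In continuous time, let every vertex of level $d$ give birth at rate $f(d)$, independently of the others. The successive states of this process have the law of $(T_n)$. A \emph{$d$-process} $Z_t$ counts one vertex, which has level $d$ at time $0$, together with its descendants born in $(0,t]$. Since $f$ is nondecreasing, a $d$-process can be coupled to dominate a $d'$-process whenever $d\ge d'$. A \emph{forest process of order $j$} is a sum of $j$ independent such processes whose initial levels add up to at most $j$. Given $T_j$, the future size of the tree is a forest process of order $j$.

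Let $\xi_d(t)$ be the number of births in $(0,t]$ to a vertex that starts at level $d$. For $\Rl z>0$, set
\[
\hat\xi_d(z)=\int_0^\infty e^{-zt}\,d\xi_d(t),\qquad
\rho_d(z)=\E\hat\xi_d(z)=\sum_{k\ge1}\prod_{i=d}^{d+k-1}\frac{f(i)}{z+f(i)},\qquad \rho=\rho_0 .
\]
These quantities are finite by Lemma~\ref{lem:env}(i) below. On $(0,\infty)$, the function $\rho$ decreases from $\infty$ to $0$, so there is a unique $\theta>0$ with $\rho(\theta)=1$. The identity
\begin{equation}\label{eq:rec}
(z+f(d))\rho_d(z)=f(d)(1+\rho_{d+1}(z)),
\end{equation}
applied for $d=1$ and $d=0$, shows that for each $\eta>0$,
\begin{equation}\label{eq:decay}
\rho(z)=f(0)/z+O(|z|^{-2})\qquad\text{as }|z|\to\infty\text{ with }\Rl z\ge\eta .
\end{equation}
Let $\Lambda=\{z:\Rl z>0,\ \rho(z)=1\}$. By \eqref{eq:decay}, each half-plane $\Rl z\ge\eta>0$ contains finitely many points of $\Lambda$. The solution $\theta$ is simple. All other solutions are nonreal and have real part less than $\theta$, because birth times have densities.

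\begin{definition}[Parameters]
Let $\gamma=\max\big(\{0\}\cup\{\Rl z:z\in\Lambda,\ z\ne\theta\}\big)$, and put
\[
\beta=\min\Big\{\frac12,\,1-\frac\gamma\theta\Big\},\qquad I=\int_0^\theta\log\rho(s)\,ds,\qquad c_f=2\sqrt{I/f(1)} .
\]
\end{definition}

The integral $I$ is finite by Lemma~\ref{lem:env}(i).

\begin{example}
For uniform attachment, $f\equiv1$ and $\rho(z)=1/z$. Hence $\theta=I=1$, $\beta=1/2$, and $c_f=2$.
\end{example}

\begin{example}\label{ex:step}
Let $f(i)=1$ for $i<6$ and $f(i)=b$ for $i\ge6$. The equation $\rho(z)=1$ becomes $(z-1)(z+1)^6=b-1$. As $b\to\infty$, we have $\gamma/\theta\to\cos(2\pi/7)>1/2$. Thus $\beta<1/2$ does occur.
\end{example}

We use the following known result. Its hypotheses in \cite{BB} hold because $\inf f>0$, $f(i)=o(i)$, and $\rho$ is finite on $(0,\infty)$ with $\rho(0+)=\infty$.

\begin{theorem}[{\cite[Theorems 3.5 and 3.6]{BB}}]\label{thm:known}
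For a $0$-process, $e^{-\theta t}Z_t$ converges almost surely and in $L^2$ to a limit $W$. Moreover, $W>0$ almost surely and $\E e^{cW}<\infty$ for some $c>0$.
\end{theorem}

For any process $Z$ as above, write $U=\sup_{t\ge0}e^{-\theta t}Z_t$ and $V=\inf_{t\ge0}e^{-\theta t}Z_t$. The next three lemmas are proved in Appendix~\ref{app:cmj}.

\begin{lemma}\label{lem:env}
\begin{enumerate}
\item[(i)] For $s>0$, we have $\E\exp(\hat\xi_d(s)/4)\le2^{d+b(s)}$, where $1\le b(s)\le C(1+s^{-1/(1-\alpha)})$. In particular, $\rho_d(s)\le\|\hat\xi_d(s)\|_2\le C(d+b(s))$.
\item[(ii)] For a $d$-process, $\E e^{cU}\le e^{C(d+1)}$, and $\E V^{-a}\le C_a$ whenever $0<a\theta<f(\min\{d,1\})$.
\item[(iii)] There are constants $c_1,C_1,j_0$ with the following properties. A forest process of order $j$ satisfies $c_1j\le V\le U\le C_1j$ with probability at least $1-2e^{-cj}$. If $j\ge j_0$, then $\E V^{-6}\le C$.
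\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:exp}
Let $\eta\in(0,\theta)\setminus\{\theta/2\}$ and $\bar\eta=\max\{\eta,\theta/2\}$. Suppose every $z\in\Lambda$ with $\Rl z\ge\eta$ has $\Rl z>\bar\eta$. Then a forest process of order $j$ satisfies
\[
Z_t=\sum_{z\in\Lambda,\ \Rl z>\eta}P_z(t)e^{zt}+R_t,\qquad \Big\|\sup_{0\le s\le t}|R_s|\Big\|_2\le Cje^{\bar\eta t}.
\]
Here $P_z$ is a random polynomial of degree less than the multiplicity $m_z$ of $z$, and $P_\theta=W=\lim e^{-\theta t}Z_t>0$. For a $0$-process, the coefficient of $t^{m_z-1}$ in $P_z$ has nonzero mean.
\end{lemma}

By the Borel-Cantelli lemma, $R_t=o(e^{\eta't})$ almost surely for every $\eta'>\bar\eta$.

\begin{lemma}\label{lem:gap}
If $f(i+j+1)\le f(i)+f(j)$ for all $i,j\ge0$, then $\gamma<\theta/2$. This condition holds whenever $f$ is concave and $f(1)\le2f(0)$.
\end{lemma}

\section{Persistent centrality}\label{sec:persist}

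A \emph{centroid} of a tree $T$ is a vertex $u$ that minimizes the size of the largest component of $T\setminus\{u\}$. Call an edge \emph{tied} if its two sides have the same size, and direct every other edge toward its larger side. If no edge is tied, all edges point toward the unique centroid. Otherwise the endpoints of the tied edge are the two centroids. Since vertices arrive one at a time, an edge can reverse its direction only by passing through a tie.

\begin{definition}
The \emph{stabilization time} is $\Gamma=\sup\{n\ge2:T_n\text{ has a tied edge}\}$.
\end{definition}

Thus $\Gamma$ is the last $n$ for which $T_n$ and $T_{n+1}$ have different sets of centroids. If $\Gamma<\infty$, then one vertex is the unique centroid of every $T_n$ with $n>\Gamma$, and in particular it is the terminal centroid of \cite{JL2}.

\begin{theorem}\label{thm:persist}
For every sublinear $f$,
\[
cn^{-\beta}\le\PP(\Gamma>n)\le n^{-\beta+o(1)}\qquad\text{as }n\to\infty .
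\]
If $\gamma<\theta/2$, the upper bound improves to $Cn^{-1/2}$.
\end{theorem}

Together with Lemma~\ref{lem:gap}, this gives the following.

\begin{corollary}
Let $f(i)=(i+1)^\alpha$ with $0\le\alpha<1$, or let $f$ be any concave function in the class of \cite{JL2}. Then $cn^{-1/2}\le\PP(\Gamma>n)\le Cn^{-1/2}$. In particular, $\E\Gamma^p<\infty$ if and only if $p<1/2$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:persist}]
The proof isolates one exponential variable, which shifts one side of an edge in time relative to the other, and measures the set of shifts that produce a late tie. There are three steps:
\begin{itemize}
\item[(i)] The relevant shifts lie in a short interval, which gives the upper bound.
\item[(ii)] Random holding times make them fill an interval of length of order $n^{-1/2}$.
\item[(iii)] If $\gamma>\theta/2$, oscillations make them fill an interval of length of order $n^{\gamma/\theta-1}$.
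\end{itemize}

Fix $j\ge2$, condition on $T_j$, and restart the clock. Consider the edge from $v_j$ to its parent. The side containing $v_j$ is a $0$-process, and the other side is an independent forest process $B$ of order $j-1$. Let $\zeta$ be the time of the first birth to $v_j$, and let $A_t$ be the size of its side at time $\zeta+t$. Then $A$ is a forest process of order $2$, the variable $\zeta$ is exponential with rate $f(0)$, and $\zeta,A,B$ are independent. For $n\ge2$, the edge is tied in a tree with more than $n$ vertices exactly when
\begin{equation}\label{eq:tie}
A_{t-\zeta}=B_t>n/2\qquad\text{for some }t\ge\zeta .
\end{equation}
The shift that balances the leading terms of the two sides is
\[
x_0=\theta^{-1}\log\big(W(A)/W(B)\big).
\]

\begin{lemma}\label{lem:upper}
If $\eta\in(\gamma,\theta)\setminus\{\theta/2\}$, then $\PP(\Gamma>n)\le Cn^{\bar\eta/\theta-1}$.
\end{lemma}

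\begin{proof}
Let $n\ge2j_0$. For a forest process $Z$, put
\[
\Delta(Z)=\sup\big\{|1-We^{\theta t}/Z_t|:\ Z_t>n/2\big\}.
\]
This quantity is unchanged if we restart the clock when $Z$ reaches a size of at most $n/2$. To bound it, we may therefore assume that the order of $Z$ is at least $j_0$. Lemma~\ref{lem:exp} gives $Z_t=We^{\theta t}+R_t$, so
\[
\Delta(Z)\le(1+V^{-1})\sum_{l\ge0}\frac{\sup_{s\le l+1}|R_s|}{\max\{n/2,e^{\theta l}\}} .
\]
By H\"older's inequality and Lemmas~\ref{lem:env}(iii) and~\ref{lem:exp},
\begin{equation}\label{eq:Delta}
\|\Delta(A)+\Delta(B)\|_{3/2}\le Cj\,n^{\bar\eta/\theta-1}.
\end{equation}
Suppose \eqref{eq:tie} holds. Then $U(A)\ge V(B)$, an event of probability at most $Ce^{-cj}$ by Lemma~\ref{lem:env}. If $\Delta(A)$ and $\Delta(B)$ are at most $1/2$, taking logarithms also gives
\[
\theta|\zeta-x_0|\le2(\Delta(A)+\Delta(B)).
\]
Since $\zeta$ has a bounded density, the conditional probability of \eqref{eq:tie} given $(A,B)$ is in all cases at most
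\[
C(\Delta(A)+\Delta(B))\,\mathbf 1\{U(A)\ge V(B)\}.
\]
By \eqref{eq:Delta} and H\"older's inequality, its expectation is at most $Cje^{-cj}n^{\bar\eta/\theta-1}$. Summing over $j$ proves the lemma.
\end{proof}

If $\gamma<\theta/2$, we take $\eta\in(\gamma,\theta/2)$, and otherwise we let $\eta\downarrow\gamma$. This proves both upper bounds.

For the lower bounds we take $j=2$. Then $B$ is an $\iota$-process. Delaying $B$ by a time $x$ increases $x_0$ by $x$, and the first holding time of $B$ is exponential. Therefore:
\begin{equation}\label{eq:positive}
\text{$x_0>0$ with positive probability, given $A$ and the evolution of $B$ after its first jump.}
\end{equation}

\begin{lemma}\label{lem:lower1}
$\PP(\Gamma>n)\ge cn^{-1/2}$.
\end{lemma}

\begin{proof}
Let $X_i$ be the time at which $B$ reaches size $i$, minus the time at which $A$ reaches size $i$. If $\zeta$ lies strictly between $X_n$ and $X_{2n}$, then one side of the edge reaches size $n$ first and the other reaches size $2n$ first. This forces \eqref{eq:tie}.

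Since $X_n\to x_0$, statement \eqref{eq:positive} gives $0<x_1<x_2$ with $\PP(x_1<X_n<x_2)\ge c$ for all large $n$. Condition on $A$, on the sequence of states of $B$, and on the holding times of $B$ before it reaches size $n$. Then $X_{2n}-X_n$ is a constant plus a sum of $n$ independent exponential variables with rates in $[cn,Cn]$. By the Berry-Esseen theorem, $|X_{2n}-X_n|\ge cn^{-1/2}$ with conditional probability at least $1/2$, for a small enough $c$ and large $n$. The density of $\zeta$ is bounded below on $[0,x_2+1]$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:lower2}
If $\gamma>\theta/2$, then $\PP(\Gamma>n)\ge cn^{\gamma/\theta-1}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:exp} with $\eta$ slightly smaller than $\gamma$. Almost surely, a forest process satisfies
\[
Z_t=We^{\theta t}+\sum_{z\in\Lambda,\ \Rl z=\gamma}P_z(t)e^{zt}+o(e^{\gamma t}),
\]
and this expansion determines the polynomials $P_z$. Fix $z\in\Lambda$ with $\Rl z=\gamma$, and put $w=z/\theta$. Let $Y$ be the coefficient of $t^{m_z-1}$ in $P_z$, and let $\Xi=YW^{-w}$. The pair $(W,Y)$ is additive over sums of processes. A delay by $x$ multiplies $W$ by $e^{-\theta x}$ and $Y$ by $e^{-zx}$, so it does not change $\Xi$.

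We claim that $\Xi(A)$ is not almost surely constant. Suppose it equals $c_0$. A $0$-process is a delayed copy of $A$, so it also has $\Xi=c_0$, and $c_0\ne0$ by the last assertion of Lemma~\ref{lem:exp}. Now $A$ is the sum of a $0$-process and an independent $1$-process, with coefficients $(W_0,Y_0)$ and $(W_1,Y_1)$, say. Hence
\[
Y_1=c_0\big((W_0+W_1)^w-W_0^w\big).
\]
The variable $W_0$ has a density, because of the exponential time before the first birth. So, for almost every value of $(W_1,Y_1)$, the analytic function $y\mapsto(y+W_1)^w-y^w$ is constant on $(0,\infty)$. Differentiating and taking absolute values gives $\Rl w=1$. This contradicts $\gamma<\theta$ and proves the claim.

By independence and \eqref{eq:positive}, the event $\{\Xi(A)\ne\Xi(B),\ x_0>0\}$ has positive probability. We work on this event, and constants may now be random. In $A_{t-x_0}-B_t$, the terms of order $e^{\theta t}$ cancel, while $t^{m_z-1}e^{zt}$ has the nonzero coefficient $W(B)^w(\Xi(A)-\Xi(B))$. Uniformly for $|u|\le1$, we obtain
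\[
A_{t-x_0-u}-B_t=t^qe^{\gamma t}\big(g(t)+o(1)\big)+O(|u|e^{\theta t}).
\]
Here $q\ge0$, and $g$ is a nonzero real linear combination of finitely many functions $e^{iyt}$ with $y\ne0$. Such a function is almost periodic with mean zero. Hence there are $c,l>0$ such that every interval of length $l$ contains a point where $g>c$ and a point where $g<-c$.

Let $t_n=\theta^{-1}\log(2n/W(B))$, so that $B_{t_n}>n$ for large $n$. If $|u|\le c'n^{\gamma/\theta-1}$ with $c'$ small enough, then $A_{t-x_0-u}-B_t$ takes both signs on $[t_n,t_n+l]$. For almost every $u$ its jumps are $\pm1$, so \eqref{eq:tie} holds when $\zeta=x_0+u$. Consequently,
\[
\liminf_{n\to\infty}\,n^{1-\gamma/\theta}\,\PP(\Gamma>n\mid A,B)>0
\]
with positive probability, and Fatou's lemma finishes the proof.
\end{proof}

Lemmas~\ref{lem:lower1} and~\ref{lem:lower2} give the lower bound in Theorem~\ref{thm:persist}.
\end{proof}

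\section{Optimal confidence sets for the root}\label{sec:root}

An \emph{estimator of size $K$} receives $T_n$ with its vertex names randomly permuted and returns at most $K$ vertices, possibly at random. Write $\pi(T,u)$ for the probability that it returns $u$ when the tree is $T$. The function $\pi$ is invariant under isomorphisms, and $\sum_u\pi(T,u)\le K$. The \emph{error} on $T_n$ is $1-\E\pi(T_n,v_1)$.

For an edge $e$, let $\ell(e)\ge0$ be the logarithm of the ratio of its larger side to its smaller side. Put $\kappa=f(\iota)/f(1)\le1$. If $e_1,\dots,e_k$ is the path from $u$ to the nearest centroid, define the \emph{score}
\[
\Phi(u)=\kappa\,\ell(e_1)+\ell(e_2)+\dots+\ell(e_k),
\]
with $\Phi=0$ at a centroid. Our estimator returns the $K$ vertices of smallest score. When $\kappa=1$, as in the model of \cite{JL2}, the score $\Phi(u)$ differs by a constant from the logarithm of the product of all subtree sizes in the tree rooted at $u$. The ranking is then rumor centrality.

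\begin{theorem}\label{thm:root}
Let $f$ be sublinear and $\eta>0$, and write $L=\log(1/\epsilon)$. The following hold for all sufficiently small $\epsilon$.
\begin{enumerate}
\item[(a)] With probability at least $1-\epsilon$, simultaneously for all $n$,
\[
\#\{u\in T_n:\Phi(u)\le\Phi(v_1)\}\le\exp\big((c_f+\eta)\sqrt L\big).
\]
\item[(b)] Every estimator of size at most $\exp((c_f-\eta)\sqrt L)$ has error greater than $\epsilon$ on $T_n$ whenever $C\sqrt L\le\log n\le L$. The restriction $\log n\le L$ can be dropped if $\iota=0$, or if
\begin{equation}\label{eq:reg}
\sum_{i\ge0}\Big(\log\frac{f(i+1)}{f(i)}\Big)^2<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:reg} holds if $f$ is bounded. It also holds if $f$ is concave, since then $f(i+1)/f(i)\le1+1/i$ for $i\ge1$.

\begin{corollary}
Let $K(\epsilon)$ be the smallest size of an estimator whose error is at most $\epsilon$ for every $n$. For every sublinear $f$,
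\[
\log K(\epsilon)\sim c_f\sqrt{\log(1/\epsilon)}\qquad\text{as }\epsilon\to0 .
\]
If $\iota=0$ or \eqref{eq:reg} holds, and in particular for $f(i)=(i+1)^\alpha$, the same is true when only the limit superior of the error is required to be at most $\epsilon$, as in \cite{JL2,BB}.
\end{corollary}

Both parts rest on counting the vertices whose ancestors have a small total birth time. In a forest process, call a vertex \emph{new} if it is born after time $0$. If $w_1,\dots,w_k=u$ are the new vertices on the ancestral line of $u$, put
\[
\cost(u)=\sigma_{w_1}+\dots+\sigma_{w_{k-1}}+\kappa\,\sigma_{w_k}.
\]

\begin{lemma}[Proof in Appendix~\ref{app:count}]\label{lem:count}
For large $x$, a forest process of order $N\le x^2$ has at most $x^Ce^{2\sqrt{Ix}}$ new vertices of cost at most $x$, except with probability at most $2^{1-x^2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:root}(a)]
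Fix a small $\delta>0$ and a large constant $C_2$. Put
\[
N=\lceil C_2L\rceil,\qquad h=\lceil N/\sqrt{\log N}\rceil,\qquad a=(1-\delta)f(1)/\theta .
\]
There is nothing to prove for $n\le N$. Restart the clock when the tree is $T_N$, and let $Z_t$ be its size at time $t$. For $v\in T_N$, let $V_v\in(0,1]$ be the variable $V$ of the process started from $v$. For a new vertex $w$, let $U_w$ be the variable $U$ of the $0$-process started at its birth. We show that each of the following events fails with probability $o(\epsilon)$.
\begin{itemize}
\item[(E1)] $c_1N\le e^{-\theta t}Z_t\le C_1N$ for all $t\ge0$.
\item[(E2)] $U_w<\frac12c_1Ne^{\delta\sigma_w}$ for every new vertex $w$.
\item[(E3)] The height of $T_N$ is at most $h$.
\item[(E4)] Every path $v_1=u_0,u_1,\dots,u_k$ in $T_N$ with $1\le k\le h$ satisfies
\[
G:=\kappa\log\frac1{V_{u_0}}+\sum_{i=1}^{k-1}\log\frac1{V_{u_i}}\le\frac{(1+\delta)L}a .
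\]
\end{itemize}
For (E1), use Lemma~\ref{lem:env}(iii). For (E2), note that $U_w$ is independent of $\sigma_w$ and has an exponential tail. For large $N$, the failure probability given $T_N$ is therefore at most
\[
C\,\E\sum_{w\text{ new}}e^{-cN(1+\delta\sigma_w)}\le Ce^{-cN}\,\E\sum_{w\text{ new}}e^{-2\theta\sigma_w}\le CNe^{-cN}.
\]
The last step uses Lemma~\ref{lem:env}(i) and $\rho(2\theta)<1$.

For (E3), the vertex $v_j$ attaches to any given earlier vertex with conditional probability at most $Cj^{\alpha-1}$. The expected number of vertices at depth $h$ is thus at most $(CN^\alpha)^h/h!$, which is at most $e^{-cN\sqrt{\log N}}$.

For (E4), the vertices $u_1,\dots,u_{k-1}$ have level at least $1$, and $u_0$ has level at least $\iota$. Lemma~\ref{lem:env}(ii) and independence give $\E[e^{aG}\mid T_N]\le C^h$. There are at most $N$ paths, so the failure probability is at most $NC^he^{-(1+\delta)L}=o(\epsilon)$.

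Now assume (E1)--(E4), and consider the tree at any time $t\ge0$. By (E1) and (E2), the subtree of a new vertex $w$ holds a fraction less than $\frac12e^{-(\theta-\delta)\sigma_w}$ of all vertices. Hence all centroids lie in $T_N$, and
\begin{equation}\label{eq:scorenew}
\Phi(u)\ge(\theta-\delta)\cost(u)\qquad\text{for every new vertex }u .
\end{equation}

Next we bound the score of the root. Let $v_1=u_0,\dots,u_k$ be the path to the nearest centroid. We may assume $k\ge1$, and (E3) gives $k\le h$. The smaller side of the edge $u_iu_{i+1}$ contains the processes started from $u_0,\dots,u_i$. By (E1),
\[
\Phi(v_1)\le\kappa\log\frac{C_1N}{V_{u_0}}+\sum_{i=1}^{k-1}\log\frac{C_1N}{V_{u_1}+\dots+V_{u_i}} .
\]
Apply Lemma~\ref{lem:product} of Appendix~\ref{app:tech} with $r=k-1$, and use $r!\ge(r/e)^r$. This gives
\[
\Phi(v_1)\le\log(C_1N)+h\log(CN/h)+(1+\delta)G\le(1+\delta)^3L/a,
\]
since the first two terms are $o(L)$.

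By \eqref{eq:scorenew}, every vertex with $\Phi(u)\le\Phi(v_1)$ either lies in $T_N$ or has cost at most
\[
x=\frac{(1+\delta)^3L}{a(\theta-\delta)} .
\]
This set of vertices does not depend on $t$. By Lemma~\ref{lem:count}, it has at most $N+x^Ce^{2\sqrt{Ix}}$ elements, except with probability $o(\epsilon)$. Since $x/L\to1/f(1)$ as $\delta\to0$, part (a) follows.
\end{proof}

For part (b), start the process from $T_2$ at time $0$, and fix integers $D,k$ and a number $x>0$. Consider a line of descent $v_2=u_0,u_1,\dots,u_k$, with birth times $0=t_0<t_1<\dots<t_k$. Call $u_k$ a \emph{candidate} if each $u_i$ with $i\ge1$ is among the first $D$ children of its parent, and $\mathbf t=(t_1,\dots,t_k)$ lies in
\[
\mathcal R=\Big\{\mathbf t:\ 0<t_i-t_{i-1}\le D\text{ for all }i,\quad \sum_it_i\le x\Big\}.
\]
Let $\cC$ be the set of candidates. Note that $|\cC|\le D^k$, and that $\mathcal R$ has volume at most $D^k$.

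\begin{lemma}[Proof in Appendix~\ref{app:mean}]\label{lem:mean}
For each $\delta>0$ there is a $D$ such that, for all large $x$, some $k\le C\sqrt x$ satisfies $\E|\cC|\ge e^{(2-\delta)\sqrt{Ix}}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:root}(b)]
Fix a small $\delta>0$, put $x=(1-\delta)L/f(1)$, and take $D$ and $k$ from Lemma~\ref{lem:mean}. We show that a tree with a marked candidate could also have grown from that candidate, with a loss of roughly $e^{-f(1)x}$ in probability.

\emph{Two measures.} Define a measure on processes with a marked candidate by
\[
P(F)=\E\sum_{u\in\cC}F(\text{process},u).
\]
Its total mass is $\E|\cC|$. Under $P$, we write $w$ for $v_1$.

Let $Q$ be the law of the process conditioned on $v_{j+1}$ being a child of $v_j$ for all $j\le k+1$, with the clock restarted at $T_{k+2}$. The conditioning event has probability at least
\[
\prod_{j=2}^{k+1}\frac{f(0)}{jf(1)}=e^{-O(\sqrt L\log L)} .
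\]
Under $Q$, we rename $v_1,\dots,v_{k+2}$ as $u_k,\dots,u_0,w$. At time $0$, the root $u_k$ has level $\iota$, the vertices $u_0,\dots,u_{k-1}$ have level $1$, and $w$ has level $0$.

Under both measures, the tree contains the path $w,u_0,\dots,u_k$. Children of these vertices that are not on the path are called \emph{side children}. Put $m=\infty$ if $\iota=0$ or \eqref{eq:reg} holds, and $m=\lceil L^{2/(1-\alpha)}\rceil$ otherwise. Given $\mathbf t\in\mathcal R$, we record the following data:
\begin{enumerate}
\item[(1)] for each $i<k$, the birth times of the side children of $u_i$;
\item[(2)] the first $m$ waiting times for side children of $w$, starting at time $0$, and of $u_k$, starting at time $t_k$;
\item[(3)] the subtrees of all these side children, each on its own clock.
\end{enumerate}
Write $P=\int_{\mathcal R}P_{\mathbf t}\,d\mathbf t$, where $P_{\mathbf t}$ is a measure on records. Let $Q_{\mathbf t}$ be the law of the record under $Q$, restricted to the event that no $u_i$ has a side child before $t_i$. Both $P_{\mathbf t}$ and $Q_{\mathbf t}$ are products over the path vertices, and in both, item (3) consists of independent $0$-processes.

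\emph{The interior of the path.} Let $i<k$ and $j\le D$. Suppose $u_i$ has exactly $j-1$ side children before $t_{i+1}$, at prescribed times in $(t_i,t_{i+1})$. Under $P$, the joint density of these births and of the birth of $u_{i+1}$ at $t_{i+1}$ is at most $f(0)f(1)\cdots f(j-1)$. Under $Q$, the density of these side births is at least
\[
e^{-f(1)t_i}\,e^{-Df(D)}\,f(1)\cdots f(j-1).
\]
In both cases $u_i$ has level $j$ just after $t_{i+1}$, so its later births have the same law. Also, under $Q$, the vertex $u_k$ has no side child before $t_k$ with probability at least $e^{-f(1)t_k}$.

\emph{The ends of the path.} Let $\nu_d$ be the law of the first $m$ waiting times of a vertex started at level $d$. In item (2), the two sequences have laws $(\nu_\iota,\nu_0)$ under $P$ and $(\nu_0,\nu_\iota)$ under $Q$. Let $\nu$ be the minimum of the measures $\nu_0$ and $\nu_\iota$, and let $\omega$ be its mass. If $\iota=0$, then $\omega=1$.

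If $\iota=1$, put $l_i=\log(f(i+1)/f(i))$. The Hellinger affinity of exponential laws with rates $f(i)$ and $f(i+1)$ is $1/\cosh(l_i/2)$. Le Cam's inequality states that $\omega$ is at least half the squared affinity of $\nu_0$ and $\nu_1$, so
\[
\omega\ge\frac12\prod_{i<m}\cosh^{-2}(l_i/2)\ge\frac12\exp\Big(-\sum_{i<m}\min\{l_i,l_i^2/4\}\Big).
\]
This is bounded below under \eqref{eq:reg}, and it is at least $f(0)/(2f(m))$ when $m<\infty$. In every case, $\omega\ge L^{-C}$.

Let $P'_{\mathbf t}$ be obtained from $P_{\mathbf t}$ by replacing both factors in item (2) by $\nu$. Then $P'=\int_{\mathcal R}P'_{\mathbf t}\,d\mathbf t$ has mass $\omega^2\E|\cC|$. Since $\sum_it_i\le x$, the estimates above give
\begin{equation}\label{eq:compare}
P'_{\mathbf t}\le P_{\mathbf t},\qquad Q_{\mathbf t}\ge C^{-k}e^{-f(1)x}P'_{\mathbf t}.
\end{equation}

\emph{Conclusion.} Let $\mathcal B$ be the event that the tree reaches size $n$ by time $t_k$, or that $w$ or $u_k$ has at least $m$ side children in $T_n$. This event is determined by $\mathbf t$ and the record. Off $\mathcal B$, the record also determines the marked tree $(T_n,u_k)$. The marked tree is the same under both descriptions, because the two trees agree from time $t_k$ on.

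Since $t_k\le Dk$, Markov's inequality bounds the $P$-measure of the first part of $\mathcal B$ by $CD^ke^{\theta Dk}/n$. This is at most $1/2$ when $\log n\ge C\sqrt L$. The second part is empty if $m=\infty$. Otherwise $\log n\le L$, and a vertex with fewer than $m$ children receives $v_j$ with probability at most $f(m)/(f(0)(j-1))$. The second part therefore has $P$-measure at most
\[
D^kn\,(Cm^\alpha L)^m/m!\le D^ke^{L-m}\le1/2 .
\]
Thus $P(\mathcal B)\le1$. For an estimator of size $K$, we also have
\[
\int_{\mathcal B^c}\pi(T_n,u_k)\,dP\le\E\sum_{u\in T_n}\pi(T_n,u)\le K .
\]
Integrate $\mathbf 1_{\mathcal B^c}(1-\pi(T_n,u_k))$ against the second inequality in \eqref{eq:compare}, and then integrate over $\mathbf t\in\mathcal R$. This yields
\[
D^k\int\big(1-\pi(T_n,u_k)\big)\,dQ\ge C^{-k}e^{-f(1)x}\big(\omega^2\E|\cC|-1-K\big).
\]
If $K\le\exp((c_f-\eta)\sqrt L)$ and $\delta$ is small enough, Lemma~\ref{lem:mean} shows that the last factor is at least $1$. Under $Q$, the vertex $u_k$ is the root. The error on $T_n$ is therefore at least
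\[
\exp\big(-(1-\delta)L-O(\sqrt L\log L)\big)>\epsilon. \qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

The two theorems use different features of $\rho$. The stabilization exponent depends on the complex solutions of $\rho(z)=1$, and it changes form when one of them crosses the line $\Rl z=\theta/2$, as in Example~\ref{ex:step}. The size of the confidence set depends on the values of $\rho$ on $(0,\theta)$, and it has the same order in the exponent as under uniform attachment. The polynomial lower bound of \cite{BB} thus reflects the ranking used there, and not the difficulty of the problem.

Our results fall short in two places. When $\gamma\ge\theta/2$, the bounds in Theorem~\ref{thm:persist} differ by a factor $n^{o(1)}$. Also, when $\iota=1$ and \eqref{eq:reg} fails, Theorem~\ref{thm:root}(b) is proved only for a range of $n$. That range suffices for estimators that must work for all $n$. We have not excluded that, for such irregular $f$, the special role of the root in the out-degree convention permits smaller sets in the limit $n\to\infty$.

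It would also be interesting to find the second-order term of $\log K(\epsilon)$, the stabilization rate of the list of the $K$ most central vertices, and the optimal confidence sets for nearly linear functions such as $f(i)=(i+1)/\log(i+3)$.

\begin{thebibliography}{99}

\bibitem{AFKLT} L.~Addario-Berry, C.~Fontaine, R.~Khanfir, L.-R.~Langevin, and S.~T\^etu. Optimal root recovery for uniform attachment trees and $d$-regular growing trees. arXiv:2411.18614.

\bibitem{BB} S.~Banerjee and S.~Bhamidi. Root finding algorithms and persistence of Jordan centrality in growing random trees. \emph{Ann. Appl. Probab.}, 32(3), 2022. Numbering as in arXiv:2006.15609.

\bibitem{BH} S.~Banerjee and X.~Huang. Degree centrality and root finding in growing random networks. arXiv:2105.14087.

\bibitem{BDL} S.~Bubeck, L.~Devroye, and G.~Lugosi. Finding Adam in random growing trees. \emph{Random Structures Algorithms}, 50(2):158--172, 2017.

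\bibitem{CDL} R.~Coll Josifov, L.~Devroye, and G.~Lugosi. A study of centrality measures in random recursive trees. arXiv:2603.19493.

\bibitem{CCLLR} A.~Contat, N.~Curien, P.~Lacroix, E.~Lasalle, and V.~Rivoirard. Eve, Adam and the preferential attachment tree. arXiv:2303.04752.

\bibitem{CX} H.~Crane and M.~Xu. Inference on the history of a randomly growing tree. \emph{J. R. Stat. Soc. Ser. B}, 83, 2021.

\bibitem{IKM} A.~Iksanov, K.~Kolesko, and M.~Meiners. Asymptotic fluctuations in supercritical Crump-Mode-Jagers processes. arXiv:2109.00867.

\bibitem{Janson} S.~Janson. Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.}, 110:177--245, 2004.

\bibitem{JL1} V.~Jog and P.~Loh. Persistence of centrality in random growing trees. \emph{Random Structures Algorithms}, 52:136--157, 2018.

\bibitem{JL2} V.~Jog and P.~Loh. Analysis of centrality in sublinear preferential attachment trees via the Crump-Mode-Jagers branching process. \emph{IEEE Trans. Netw. Sci. Eng.}, 4:1--12, 2017. arXiv:1601.06448.

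\bibitem{Nerman} O.~Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete}, 57:365--395, 1981.

\bibitem{RTV} A.~Rudas, B.~T\'oth, and B.~Valk\'o. Random trees and general branching processes. \emph{Random Structures Algorithms}, 31(2):186--202, 2007.

\bibitem{SZ} D.~Shah and T.~Zaman. Rumors in a network: Who's the culprit? \emph{IEEE Trans. Inform. Theory}, 57(8):5163--5181, 2011.

\end{thebibliography}

\appendix

\section{Results on CMJ processes}\label{app:cmj}

Throughout this appendix, $\sigma_1<\sigma_2<\cdots$ are the birth times of the children of the initial vertex. We write $\mu(t)=\E f(\xi_0(t))$ for the birth intensity, so that $\rho(z)=\int_0^\infty e^{-zt}\mu(t)\,dt$.

\subsection{Proof of Lemma~\ref{lem:env}}

(i) Let $b=b(s)$ be the least positive integer with $f(i)\le\frac s2(i+b)$ for all $i$. The stated bound on $b$ follows from $f(i)\le C_0(i+1)^\alpha$. The process $\xi_d(t)$ is dominated by a sum of $d+b$ independent Yule populations of rate $s/2$. At time $t$, each of these is a geometric variable $Y$ with parameter $p=e^{-st/2}$, and
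\[
\E e^{pY/2}=\frac p{e^{-p/2}-1+p}\le2 .
\]
Since
\[
\tfrac14\hat\xi_d(s)=\int_0^\infty\Big(\tfrac12e^{-st/2}\xi_d(t)\Big)\,\tfrac s2e^{-st/2}\,dt,
\]
Jensen's inequality gives the exponential bound. The $L^2$ bound follows from it.

(ii) Consider first a $0$-process, with natural filtration $\mathcal F_t$. Each vertex present at time $t$ starts a process that dominates a $0$-process. Hence $\E[W\mid\mathcal F_t]\ge e^{-\theta t}Z_t\,\E W$. Theorem~\ref{thm:known} and Doob's inequality, applied to $\exp(c\,\E[W\mid\mathcal F_t])$, show that $U$ has an exponential tail. So $\E e^{sU}\le e^{Cs}$ for all small $s\ge0$.

For a $d$-process, $U\le1+\sum_ie^{-\theta\sigma_i}U_i$, where the $U_i$ belong to independent $0$-processes. Therefore $\E e^{sU}\le e^s\,\E\exp(Cs\,\hat\xi_d(\theta))$, and (i) applies for small $s$.

For $V$, it suffices by monotonicity to take $d\in\{0,1\}$. By Theorem~\ref{thm:known} and monotonicity, there is a $c_0\in(0,1]$ such that $\PP(V\ge c_0)\ge1/2$ for every initial level. Let $\tau$ be the time at which the population reaches $m$. When the population is $j+1$, its total birth rate is at least $f(d)+jf(0)$. So for $0<a'<f(d)$,
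\[
\E e^{a'\tau}\le\prod_{j=0}^{m-2}\Big(1-\frac{a'}{f(d)+jf(0)}\Big)^{-1}\le Cm^C .
\]
If one of the $m$ independent processes started at time $\tau$ has $V\ge c_0$, then the original process has $V\ge c_0e^{-\theta\tau}$. Thus
\[
\PP(V<c_0e^{-\theta t})\le Cm^Ce^{-a't}+2^{-m}.
\]
Taking $m=\lceil2a't\rceil+1$ and $a'\in(a\theta,f(d))$ proves the moment bound.

(iii) Let $U_v$ and $V_v$ belong to the $j$ constituent processes. We have $U\le\sum_vU_v$, and (ii) gives $\E e^{cU}\le e^{2Cj}$. We also have $V\ge\sum_vV_v$, which dominates $c_0$ times a $\mathrm{Binomial}(j,1/2)$ variable. Chernoff bounds give the first assertion. Finally, $V\ge\max_vV_v$. For a fixed $a<f(0)/\theta$ and $j\ge j_0$, it follows that $\PP(V<y)\le(C_ay^a)^{j_0}$. Choose $j_0>6/a$. \qed

\subsection{Proof of Lemma~\ref{lem:exp}}

The argument uses centered random characteristics, as in \cite{IKM}. We begin with a $0$-process. Let $S_t$ be its total birth rate, and let $\bar S(t)=\E S_t$ for $t\ge0$ and $\bar S(t)=0$ for $t<0$. Then $\bar S=\mu+\mu*\bar S$ on $[0,\infty)$, so $\bar S$ has Laplace transform $\rho/(1-\rho)$ for $\Rl z>\theta$.

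By \eqref{eq:decay}, this transform equals $f(0)/z+O(|z|^{-2})$. Subtract $f(0)/z$, invert the transform, and move the contour to $\Rl z=\eta$. The result is $\bar S=\Pi+r$, where
\[
\Pi(t)=\sum_{z\in\Lambda,\ \Rl z>\eta}\operatorname*{Res}_{y=z}\frac{e^{yt}\rho(y)}{1-\rho(y)},\qquad |r(t)|\le Ce^{\eta t}\quad(t\ge0).
\]
Put $r=-\Pi$ for $t<0$. Choose $\eta'>\bar\eta$ smaller than the real parts of all $z$ in the sum, and let $\phi(t)=\min\{e^{\eta t},e^{\eta't}\}$. Then $|r|\le C\phi$ on $\mathbb R$. Moreover, $\int_0^\infty\Pi(t-s)\mu(s)\,ds=\Pi(t)$, because $\rho^2/(1-\rho)$ and $\rho/(1-\rho)$ differ by an analytic function.

For $t\in\mathbb R$, define
\[
\chi(t)=\sum_i\Pi(t-\sigma_i)-\Pi(t),\qquad
\psi(t)=f(\xi_0(t))\mathbf 1\{t\ge0\}+\sum_ir(t-\sigma_i)-r(t).
\]
The two convolution identities show that $\chi(t)$ and $\psi(t)$ have mean zero. Lemma~\ref{lem:env}(i) and the bound $\xi_0(t)\le e^{\eta t}\hat\xi_0(\eta)$ give
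\[
\|\chi(t)\|_2\le C(e^{\eta't}+e^{\theta t}),\qquad\|\psi(t)\|_2\le C\phi(t).
\]
Let $\chi_v$ and $\psi_v$ be the copies defined from the births to a vertex $v$. Since $\chi+\psi$ vanishes for $t<0$, the following sum is finite, and it telescopes:
\[
S_t-\bar S(t)=\sum_v(\chi_v+\psi_v)(t-\sigma_v).
\]
If $v\ne u$ and $v$ is not an ancestor of $u$, the offspring process of $v$ is independent of $\sigma_v$, $\sigma_u$, and the offspring process of $u$. Each of the series $\sum_v\chi_v(t-\sigma_v)$ and $\sum_v\psi_v(t-\sigma_v)$ therefore has orthogonal terms. Both converge in $L^2$, since $\E\sum_ve^{-2\eta'\sigma_v}=(1-\rho(2\eta'))^{-1}<\infty$.

Every term of the first series lies in the finite-dimensional span of the functions $t^qe^{zt}$ with $q<m_z$. So does the sum, and its coefficients are in $L^2$ and have mean zero. For the second series, the bound $\E Z_t\le Ce^{\theta t}$ gives, for $t\ge0$,
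\[
\Big\|\sum_v\psi_v(t-\sigma_v)\Big\|_2^2\le C\sum_{l\ge0}e^{\theta l}\phi(t-l)^2\le Ce^{2\bar\eta t}.
\]
Thus $S_t$ is a random exponential polynomial with mean $\Pi(t)$, plus an error of $L^2$ norm at most $Ce^{\bar\eta t}$.

The process $Z_t-1-\int_0^tS_s\,ds$ is a martingale with second moment $\E Z_t-1\le Ce^{\theta t}$. Integrating the expansion of $S_t$ and using Doob's inequality proves the expansion of $Z_t$. The top coefficient of $P_z$ has nonzero mean because $\rho/(1-\rho)$ has a pole of order exactly $m_z$ at $z$.

For $t<0$, set $Z_t=0$ and define $R_t$ by the same expansion. Then $\|\sup_{s\le t}|R_s|\|_2\le Ce^{\bar\eta t}$ for all real $t$. A $d$-process equals $1+\sum_iZ^i_{t-\sigma_i}$, where the $Z^i$ are independent $0$-processes. Sum their expansions, and apply Minkowski's inequality conditionally on the $\sigma_i$. The coefficients converge, and the supremum of the remainder up to time $t$ has norm at most
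\[
1+Ce^{\bar\eta t}\|\hat\xi_d(\bar\eta)\|_2\le C(d+1)e^{\bar\eta t}.
\]
Summing over the initial vertices gives the result for a forest process. Positivity of $W$ follows from Theorem~\ref{thm:known} by domination. \qed

\subsection{Proof of Lemma~\ref{lem:gap}}

The hypothesis allows us to couple $\xi_{d+1}$ below the sum of independent copies of $\xi_d$ and $\xi_0$, much as in \cite{JL2}. Indeed, if the three counts are $i+j$, $i$, and $j$, then the rates satisfy $f(d+1+i+j)\le f(d+i)+f(j)$. Hence $\rho_{d+1}(\theta)\le\rho_d(\theta)+1$, and \eqref{eq:rec} gives $\theta\rho_d(\theta)\le2f(d)$.

Let $H(t)=\int_t^\infty e^{-\theta s}\mu(s)\,ds$. By the Markov property,
\[
H(t)=e^{-\theta t}\,\E\rho_{\xi_0(t)}(\theta)\le\frac2\theta e^{-\theta t}\mu(t)=-\frac2\theta H'(t).
\]
So $e^{\theta t/2}H(t)$ is nonincreasing. Also $H(t)\le Ce^{-3\theta t/4}$, because $\rho(\theta/4)<\infty$.

Let $z=x+iy$ with $x\ge\theta/2$ and $y\ne0$, and put $g(t)=e^{(\theta-x)t}H(t)$. Integration by parts gives
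\[
1-\rho(z)=(z-\theta)\int_0^\infty e^{-iyt}g(t)\,dt .
\]
The function $g$ is positive, nonincreasing, continuously differentiable, and integrable. As in the proof of the Enestr\"om-Kakeya theorem,
\[
y\int_0^\infty g(t)\sin(yt)\,dt=\int_0^\infty(1-\cos yt)(-g'(t))\,dt>0 .
\]
Thus $\rho(z)\ne1$, which proves $\gamma<\theta/2$. Finally, if $f$ is concave and $f(1)\le2f(0)$, then
\[
f(i+j+1)-f(i)\le f(j+1)-f(0)\le f(j)+f(1)-2f(0)\le f(j).\qquad\qed
\]

\section{Supporting proofs for Theorem~\ref{thm:root}}

\subsection{Proof of Lemma~\ref{lem:count}}\label{app:count}

Give the initial vertices weight $0$. Give the $i$th new child of a vertex $v$ the weight of $v$ plus $i$. Let $D=\lceil x^{2/(1-\alpha)}\rceil$, so that $D\ge N$.

We first discard large weights. There are $N2^D$ possible vertices of weight $D+1$. The birth time of each is a sum of $D+1$ independent exponential variables with rates at most $CD^\alpha$. The probability that one of them is born by time $x/\kappa$ is at most
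\[
N2^D\,\frac{(CD^\alpha x)^{D+1}}{(D+1)!}\le N(C/x)^{D+1}\le2^{-D}.
\]
Outside this event, every vertex of cost at most $x$ has weight at most $D$.

Next we bound a conditional mean. Consider a vertex that has level $d\le N+D$ at some time $s\ge0$. Take a line of $k$ future descendants of this vertex, born at times $s+y_1,\ s+y_1+y_2,\ \dots$. The last of them has cost at least $\sum_i(\kappa+k-i)y_i$. For any $\lambda>0$, the expected number of future descendants of cost at most $x$ is therefore at most
\[
e^{\lambda x}\sum_{k\ge1}\rho_d\big(\lambda(\kappa+k-1)\big)\prod_{j=0}^{k-2}\rho\big(\lambda(\kappa+j)\big).
\]
Take $\lambda=\sqrt{I/x}$. By Lemma~\ref{lem:env}(i), the factor $\rho_d$ and the factor with $j=0$ are at most $x^C$. Since $\rho$ is decreasing, $\sum_{j\ge1}\log^+\rho(\lambda j)\le I/\lambda$. Also, every factor with $j\ge2\theta/\lambda$ is at most $\rho(2\theta)<1$. The expectation is thus at most
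\[
M:=x^Ce^{\lambda x+I/\lambda}=x^Ce^{2\sqrt{Ix}} .
\]

We turn this into a tail bound by the iteration used in Khasminskii's lemma. Reveal births one at a time with a stack, which initially holds the $N$ initial vertices. Remove the top vertex $v$ and reveal its next child $w$. If $w$ has cost at most $x$ and weight at most $D$, count $w$ and put both $v$ and $w$ on the stack. Otherwise put nothing back. Cost and weight increase from a vertex to its children and to its younger siblings. So this procedure counts exactly the new vertices of cost at most $x$ and weight at most $D$.

Label each entry of the stack by the weight of its next child. A step replaces the top entry either by nothing or by two entries whose label is one larger. Hence each of the labels $2,\dots,D+1$ occurs at most twice, and the stack has at most $N+2D$ entries. Given everything revealed so far, the expected number of vertices still to be counted is at most $(N+2D)M$.

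Let $J=\lceil2(N+2D)M\rceil$. Each time the count reaches a multiple of $J$, Markov's inequality shows that it reaches the next multiple with conditional probability at most $1/2$. So it reaches $DJ\le x^Ce^{2\sqrt{Ix}}$ with probability at most $2^{-D}$. Since $D\ge x^2$, the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:mean}}\label{app:mean}

Let $\mu_D$ be the intensity measure of those births to a vertex, started at level $0$, that are among its first $D$ births and occur by age $D$. Let $\varrho_D$ be its Laplace transform. For large $D$, there is a unique $\theta_D>0$ with $\varrho_D(\theta_D)=1$. By monotone convergence,
\[
I_D:=\int_0^{\theta_D}\log\varrho_D(s)\,ds\ \longrightarrow\ I\qquad\text{as }D\to\infty .
\]
Fix a large $D$ and a small $\delta'>0$. Put $\lambda=\sqrt{(1+\delta')I_D/x}$ and $k=\lfloor\theta_D/\lambda\rfloor$. Writing $y_j=t_{k-j+1}-t_{k-j}$, we have $\sum_it_i=\sum_jjy_j$. Let $Y_1,\dots,Y_k$ be independent, where $Y_j$ has law $e^{-\lambda jy}\mu_D(dy)/\varrho_D(\lambda j)$, and let $X=\sum_jjY_j$. Then
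\[
\E|\cC|=\int\mathbf 1\Big\{\sum_jjy_j\le x\Big\}\prod_{j=1}^k\mu_D(dy_j)=\E\big[e^{\lambda X}\mathbf 1\{X\le x\}\big]\prod_{j=1}^k\varrho_D(\lambda j).
\]
As $x\to\infty$, Riemann sums and an integration by parts give
\[
\lambda\sum_{j=1}^k\log\varrho_D(\lambda j)\to I_D,\qquad
\lambda^2\,\E X\to-\int_0^{\theta_D}s\,(\log\varrho_D)'(s)\,ds=I_D .
\]
Also, $\operatorname{Var}X\le D^2k^3=o(x^2)$. Hence $X/x\to1/(1+\delta')$ in probability, and $X\in[(1-\delta')x,x]$ with probability tending to one. We conclude that
\[
\log\E|\cC|\ge\sqrt{I_Dx}\,\Big((1+\delta')^{-1/2}+(1-\delta')(1+\delta')^{1/2}-o(1)\Big).
\]
Taking $D$ large and $\delta'$ small proves the lemma. \qed

\section{An additional technical lemma}\label{app:tech}

\begin{lemma}\label{lem:product}
For $\delta>0$ and $x_1,\dots,x_r\in(0,1]$,
\[
\prod_{i=1}^r(x_1+\dots+x_i)\ge r!\,\Big(\frac{1-e^{-\delta}}e\Big)^r\prod_{i=1}^rx_i^{1+\delta}.
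\]
\end{lemma}

\begin{proof}
Put the index $i$ in class $l\ge0$ if $e^{-l-1}<x_i\le e^{-l}$, and let $r_l$ be the size of class $l$. If $i$ is the $p$th index in its class, then $x_1+\dots+x_i\ge px_i/e$. The left side is therefore at least $e^{-r}\prod_lr_l!\prod_ix_i$.

The numbers $q_l=(1-e^{-\delta})e^{-\delta l}$ sum to one, and multinomial probabilities are at most one. Hence
\[
\prod_lr_l!\ge r!\prod_lq_l^{r_l}\ge r!\,(1-e^{-\delta})^r\prod_ix_i^\delta .\qedhere
\]
\end{proof}

\end{document}
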